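\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[The nuclearity criterion for product systems]{Which monoids satisfy the nuclearity criterion\\ for C*-algebras of product systems?}
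\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakariadis proved, for certain quasi-lattice orders, that a Cuntz--Nica--Pimsner algebra is nuclear if and only if the embedding of its coefficient algebra is nuclear. We determine the left cancellative monoids $P$ for which this criterion holds for all quotients of the Fock algebras of all compactly aligned product systems. They are the finitely aligned monoids with $C^*_\lambda(P)$ nuclear. No group embedding, controlled map, gauge action or injectivity is needed. The criterion holds for all product systems if and only if $C^*_\lambda(P)$ is nuclear and any two principal right ideals are nested or disjoint. We also give the corresponding characterisation for exactness over countable submonoids of groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Throughout, $P$ is a left cancellative monoid with identity $e$. We write $[\,\cdot\,]$ for closed linear span, and tensor products of C*-algebras are minimal unless marked otherwise. A \emph{right ideal} of $P$ is a possibly empty subset $J$ with $JP\subseteq J$. The monoid is
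\begin{itemize}
\item \emph{finitely aligned} if every $pP\cap qP$ is a finite, possibly empty, union of sets $wP$;
\item \emph{right LCM} if every $pP\cap qP$ is empty or of the form $wP$;
\item \emph{tree-like} if every $pP\cap qP$ equals $\emptyset$, $pP$ or $qP$.
\end{itemize}
The algebra $C^*_\lambda(P)$ is generated by the isometries $L_p\delta_x=\delta_{px}$ on $\ell^2P$.

A \emph{product system} $X$ over $P$ with coefficient algebra $A$ is a family $(X_p)_{p\in P}$ of C*-correspondences over $A=X_e$ with associative unitary multiplication maps $X_p\otimes_AX_q\to X_{pq}$, given by the module actions when $p$ or $q$ is $e$. In particular, the left actions are nondegenerate (but see Remark~\ref{R:source}). The system is \emph{proper} if $A$ acts by compact operators on every $X_p$.

Define $\iota_p^{pr}\colon\mathcal L(X_p)\to\mathcal L(X_{pr})$ by $\iota_p^{pr}(k)(\xi\eta)=(k\xi)\eta$. We call $X$ \emph{compactly aligned} if, for all $p,q$ and all $k\in\K(X_p)$, $l\in\K(X_q)$, the right ideal $pP\cap qP$ is generated by those of its elements $w$ for which $\iota_p^w(k)\iota_q^w(l)$ is compact. For right LCM monoids this is Fowler's condition \cite{Fo}. For finitely aligned monoids it asks for compactness at the members of a minimal generating set of $pP\cap qP$; compare \cite[Definition 4.8]{KP}. Proper systems are compactly aligned by \cite[Proposition 4.7]{La}.

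A \emph{representation} $t$ of $X$ in a C*-algebra consists of linear maps $t_p$ on the $X_p$, with $t_e$ a $*$-homomorphism, such that $t(\xi)t(\eta)=t(\xi\eta)$ for all $\xi,\eta$, and $t(\xi)^*t(\eta)=t(\langle\xi,\eta\rangle)$ for $\xi,\eta$ in the same fibre. It generates a C*-algebra $C^*(t)$ and induces $*$-homomorphisms $t^{(p)}\colon\K(X_p)\to C^*(t)$, $\theta_{\xi,\eta}\mapsto t(\xi)t(\eta)^*$. The \emph{Fock representation} $\lambda$ acts on $\F=\bigoplus_pX_p$ by $\lambda(\xi)\eta=\xi\eta$, and $\T_\lambda(X)=C^*(\lambda)$ is the \emph{Fock algebra}.

If $P$ is right LCM and $X$ is compactly aligned, $t$ is \emph{Nica covariant} if $t^{(p)}(k)t^{(q)}(l)$ equals $t^{(w)}(\iota_p^w(k)\iota_q^w(l))$ when $pP\cap qP=wP$, and equals $0$ when $pP\cap qP=\emptyset$. If $P$ lies in a group $G$, the universal C*-algebra for representations of $X$ is $G$-graded, and $t$ is \emph{Fock covariant} if it annihilates every element of degree $e$ that $\lambda$ annihilates; see \cite{KLS,KP}. Cuntz--Nica--Pimsner algebras are generated by Nica covariant representations, and Sehnem's covariance algebras \cite{Se} by Fock covariant ones.

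\subsection{Previous results}
We study the criterion
\begin{equation}\tag{$\ast$}\label{crit}
C^*(t)\text{ is nuclear}\quad\Longleftrightarrow\quad t_e\colon A\to C^*(t)\text{ is a nuclear map}.
\end{equation}
It goes back to Katsura \cite{Kat} for $P=\ZZ_+$. For compactly aligned systems and \emph{injective, gauge-equivariant} covariant representations it has been proved in the following cases.
\begin{enumerate}
\item Kakariadis \cite[Theorem A]{Kak}: quasi-lattice orders that have a controlled map to $(\ZZ^N,\ZZ^N_+)$ with a minimality property, under a hypothesis on conditional expectations that holds for Cuntz--Nica--Pimsner algebras.
\item Kakariadis, Katsoulis, Laca and Li \cite{KKLL}: right LCM submonoids of groups that have a controlled map to a right LCM submonoid of an amenable group.
\item Kakariadis and Paraskevas \cite[Theorem E]{KP}: \emph{strongly} finitely aligned submonoids of amenable groups, meaning that each $pP\cap qP$ is a finite \emph{disjoint} union of principal right ideals.
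\end{enumerate}
To our knowledge, (2) and (3) are the best results on \eqref{crit}. The paper \cite{KP} asks in its Question~1 under which conditions on $P$ and $X$ such criteria hold. It also proves that $\T_\lambda(X)$ is exact if and only if $A$ is, for compactly aligned systems over finitely aligned submonoids of exact groups. It shows by an example over $\ZZ_+^2$ that compact alignment cannot be dropped.

There are further results for nuclear $A$. Rennie, Robertson and Sims \cite{RRS} obtain nuclearity over quasi-lattice orders whose groupoid is amenable. Hossain and Sundar \cite{HS} treat proper systems under hypotheses on the Wiener--Hopf groupoid. Katsoulis, Laca and Sehnem \cite{KLS} treat certain systems whose left actions contain the compact operators.

\subsection{New results}
We use the following covariance condition, which makes sense for every $P$ and $X$.

\begin{definition}
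A representation $t$ is \emph{aligned} if for all $p,q\in P$
\begin{equation}\label{aligned}
t^{(p)}(\K(X_p))\,t^{(q)}(\K(X_q))\subseteq[\,t(X_w)C^*(t):w\in pP\cap qP\,].
\end{equation}
\end{definition}

Nica covariant representations are clearly aligned. If $P$ is finitely aligned and $X$ is compactly aligned, then so are all Fock covariant representations and all representations that factor through $\T_\lambda(X)$ (Lemma~\ref{L:fa}).

\begin{mainthm}\label{A}
Let $P$ be a left cancellative monoid with $C^*_\lambda(P)$ nuclear. Let $t$ be an aligned representation of a product system $X$ over $P$, and put $B=C^*(t)$. Then $t$ factors through $\T_\lambda(X)$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ is nuclear;
\item[(ii)] $t_e\colon A\to B$ is nuclear.
\end{enumerate}
If $e$ is the only unit of $P$, then $I=t_e^{-1}([\,t(X_p)B:p\ne e\,])$ is an ideal of $A$, and these conditions are also equivalent to
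\begin{enumerate}
\item[(iii)] $A/I$ is nuclear and $t_e|_I\colon I\to B$ is nuclear.
\end{enumerate}
\end{mainthm}

Together with counterexamples, this determines the monoids over which \eqref{crit} holds.

\begin{mainthm}\label{B}
For a left cancellative monoid $P$ the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is finitely aligned and $C^*_\lambda(P)$ is nuclear.
\item[(b)] For every compactly aligned $X$ over $P$, a quotient $B$ of $\T_\lambda(X)$ is nuclear if and only if the canonical map $A\to B$ is nuclear.
\item[(c)] $\T_\lambda(X)$ is nuclear for every proper $X$ over $P$ with injective left actions and nuclear coefficient algebra.
\end{enumerate}
If $e$ is the only unit of $P$, they are also equivalent to
\begin{enumerate}
\item[(d)] for every proper $X$ over $P$ with $A$ nuclear, some quotient of $\T_\lambda(X)$ that is faithful on $A$ is nuclear.
\end{enumerate}
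For arbitrary $P$, the conclusion of \textup{(b)} holds for all product systems over $P$, compactly aligned or not, if and only if $P$ is tree-like and $C^*_\lambda(P)$ is nuclear.
\end{mainthm}

Condition (d) shows that nothing is gained by restricting attention to Cuntz-type quotients. The counterpart for exactness is as follows.

\begin{mainthm}\label{C}
For a countable submonoid $P$ of a group the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is finitely aligned and $C^*_\lambda(P)$ is exact.
\item[(b)] For every compactly aligned $X$ over $P$, $\T_\lambda(X)$ is exact if and only if $A$ is exact.
\item[(c)] $\T_\lambda(X)$ is exact for every proper $X$ over $P$ with $A$ of type \textup{I}.
\end{enumerate}
The implication \textup{(a)}$\Rightarrow$\textup{(b)} does not need countability.
\end{mainthm}

For graded algebras we also obtain a criterion with no amenability hypothesis on $P$ (Theorem~\ref{T:graded}).

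If $P$ embeds in an amenable group, then $C^*_\lambda(P)$ is nuclear \cite[Theorem 5.6.44]{CELY}. It is also nuclear in cases (1) and (2), as one sees by applying those results to the trivial system $X_p=\CC$. So Theorem~\ref{A} contains (1)--(3). It removes injectivity, equivariance, the ambient group and the word ``strongly'', and it replaces the amenability assumptions by a necessary condition. The necessity of finite alignment in Theorems~\ref{B} and~\ref{C} is also new. The results of \cite{KLS}, and the criteria of \cite{KP} in terms of cores over constructible ideals, have hypotheses of a different kind and are not superseded.

The following monoids illustrate the scope of the results.
\begin{itemize}
\item Every finitely generated submonoid of $\ZZ^d$ satisfies Theorem~\ref{B}(a), by Dickson's lemma. Any two of its principal ideals meet, so it is strongly finitely aligned only if it is right LCM. Already $\{0,2,3,\dots\}$ lies outside (1)--(3).
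\item Dor-On and Li \cite{DL} construct a right LCM monoid with nuclear C*-algebra that embeds in no amenable group. It satisfies Theorem~\ref{B}(a).
\item For $P=\{0\}\cup(\ZZ\times\ZZ_{\ge1})\subseteq\ZZ^2$, the principal ideals of $(0,1)$ and $(1,1)$ meet in $\ZZ\times\ZZ_{\ge2}$, which is not finitely generated. So \eqref{crit} fails for a proper system over a submonoid of $\ZZ^2$.
\end{itemize}

\subsection{Method}
Nuclearity of $C^*_\lambda(P)$ lets us choose a random left divisor of each $w\in P$, almost equivariantly under left multiplication. This choice gives approximate intertwiners from any aligned representation into one induced from the Fock representation. They commute with the commutant, so they control tensor norms.

Several ingredients are adapted from earlier work. Extracting almost invariant measures from completely positive approximations is familiar from groups and groupoids \cite{Oz,BO}, and Li \cite{Li} related nuclearity of $C^*_\lambda(P)$ to amenability. Fowler \cite{Fo} expressed Nica covariance through range projections, and the version with joins appears for isometries in Spielberg's work \cite{Sp}. Lemma~\ref{L:onto} uses Lance's trick \cite[\S3.6]{BO}. The exactness proof is modelled on the one for Fell bundles over exact groups \cite{Ex}. The algebra $C^*(\FF_2)$ is also the obstruction in the example of \cite{KP}.

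\section{Facts about nuclear maps}

Commuting representations of C*-algebras $C$ and $D$ on $H$ form a \emph{min-continuous pair} if the product map $C\odot D\to\BB(H)$ is continuous for the minimal norm. We use the following standard results.

\begin{enumerate}
\item[(F1)] A $*$-homomorphism $\theta\colon C\to M$ is nuclear if and only if $\theta\otimes_{\max}\id_D$ factors through $C\otimes D$ for every $D$ \cite[\S3.8]{BO}. Equivalently, $\sigma\theta$ and $\sigma(M)'$ form a min-continuous pair for every nondegenerate representation $\sigma$ of $M$.
\item[(F2)] A C*-algebra is nuclear if and only if its bidual is injective (Connes, Choi--Effros; see \cite[\S9.3]{BO}). A von Neumann algebra is injective if and only if its commutant is.
\item[(F3)] Nuclearity passes to quotients, corners, ideals, extensions and Morita equivalent algebras. Exactness passes to subalgebras and quotients. A C*-algebra is exact if and only if one (equivalently, every) faithful representation is a nuclear map into $\BB(H)$. See \cite[\S\S3.9, 9.4, 10.1, 10.2]{BO}.
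\item[(F4)] $C^*_r(\FF_2)$ is not nuclear, but it embeds unitally in the nuclear algebra $C(\partial\FF_2)\rtimes_r\FF_2$. The algebra $C^*(\FF_2)$ is residually finite-dimensional (Choi) and not exact (Wassermann). See \cite[\S\S2.6, 3.7, 5.1, 7.4]{BO}.
\end{enumerate}

\begin{lemma}\label{L:onto}
If $\theta\colon C\to B$ is a surjective nuclear $*$-homomorphism, then $B$ is nuclear.
\end{lemma}

\begin{proof}
Let $B\subseteq\BB(H)$ be the universal representation. By (F1), $c\otimes d\mapsto\theta(c)d$ defines a nondegenerate representation of $C\otimes B'$. It extends to $\widetilde C\otimes B'$, where $\widetilde C$ is the unitisation, with $1\otimes d\mapsto d$. By Arveson's theorem it extends further to a unital completely positive map $\Phi$ on $\widetilde C\otimes\BB(H)$. As $C\otimes1$ lies in the multiplicative domain of $\Phi$, the map $T\mapsto\Phi(1\otimes T)$ takes values in $\theta(C)'=B'$. It fixes $B'$, so $B'$ is injective. Now apply (F2).
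\end{proof}

\section{Aligned representations}

If $t$ is aligned, then so is $\sigma\circ t$ for every $*$-homomorphism $\sigma$ on $C^*(t)$.

\begin{lemma}\label{L:fa}
Let $P$ be finitely aligned and $X$ compactly aligned. If $t$ factors through $\T_\lambda(X)$, or if $P$ lies in a group and $t$ is Fock covariant, then $t$ is aligned.
\end{lemma}

\begin{proof}
Let $k\in\K(X_p)$ and $l\in\K(X_q)$. Every generating set of a finitely generated right ideal contains a finite generating set. Hence $pP\cap qP=\bigcup_{i=1}^nw_iP$ with $n\ge0$ and each $m_i=\iota_p^{w_i}(k)\iota_q^{w_i}(l)$ compact. Put
\[
b=t^{(p)}(k)t^{(q)}(l),\qquad c=bb^*,\qquad c_i=t^{(w_i)}(m_im_i^*).
\]
For $t=\lambda$ these operators preserve every summand $X_r$ of $\F$. We have $c=c_i$ on $X_r$ if $r\in w_iP$, and $c=0$ on $X_r$ if $r\notin pP\cap qP$. Therefore
\[
(c-c_1)\cdots(c-c_n)\,c=0 .
\]
Under either hypothesis this identity passes from $\lambda$ to $t$.

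Let $R$ be the closed right ideal of $C^*(t)$ on the right of \eqref{aligned}. Expanding the identity expresses $c^{n+1}$ as a sum of elements of the sets $c^jc_iC^*(t)$, $j\ge0$. These sets lie in $R$, because $c\,t(\eta)=t(m_im_i^*\eta)$ for $\eta\in X_{w_i}$. So $(bb^*)^{n+1}\in R$, and functional calculus gives $b\in R$.
\end{proof}

\subsection{Step functions and words}
Let $\ell_p\colon P\to pP$ be left multiplication by $p$. Let $\I$ be the set of finite compositions of the partial bijections $\ell_p$ and $\ell_p^{-1}$. The domain and range of each $u\in\I$ are right ideals, and $u(xr)=u(x)r$ for $x\in\dom u$. Hence $u^{-1}(J)$ is a right ideal whenever $J$ is, and so is
\[
\{u=v\}:=\{x\in\dom u\cap\dom v:u(x)=v(x)\}\qquad(u,v\in\I).
\]
Put $L_u\delta_x=\delta_{u(x)}$ for $x\in\dom u$ and $L_u\delta_x=0$ otherwise. Then $C^*_\lambda(P)=[L_u:u\in\I]$.

A \emph{step function} on $P$ is a linear combination of indicator functions of right ideals, and a \emph{step set} is a set whose indicator is a step function. For a finite family $\J$ of right ideals, the \emph{$\J$-atoms} are the classes of the relation ``belongs to the same members of $\J$''. A function is a step function exactly when it is constant on the $\J$-atoms for some finite $\J$. In particular, any function of finitely many step functions is a step function. If $f$ is a step function and $u\in\I$, then so is $f\circ u$, extended by zero off $\dom u$.

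A \emph{word} $\omega$ is a nonempty formal product of symbols $\xi$ and $\xi^*$, with each $\xi$ in some fibre $X_p$. Its \emph{shape} $s\in\I$ is obtained by replacing $\xi$ by $\ell_p$ and $\xi^*$ by $\ell_p^{-1}$. The word is \emph{neutral} if $s$ is the identity on its domain. A \emph{polynomial} $\varphi$ is a linear combination of words, and it is neutral if all its words are. We write $\varphi(t)$ for its value in a representation $t$. The \emph{core} $C^*(t)_0$ is the closure of the set of values of neutral polynomials. It is a C*-algebra containing $t(A)$.

\subsection{Range projections}
For the rest of this section $t$ is an aligned representation with $C^*(t)$ acting nondegenerately on a Hilbert space $H$. Then $[t(A)H]=H$. Let $Q_p$ be the projection onto $[t(X_p)H]$, and put $Q_J=\bigvee_{p\in J}Q_p$ for a right ideal $J$. Since $[t(X_p)Q_rH]=Q_{pr}H$, we have $Q_{pP}=Q_p$. These projections commute with $t(A)$ and with $C^*(t)'$, and $J\mapsto Q_J$ takes arbitrary unions to suprema.

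\begin{lemma}\label{L:Q}
There is a contractive unital $*$-homomorphism $Q$ from the step functions to $\BB(H)$ with $Q(1_J)=Q_J$. If $\omega$ is a word of shape $s$, then
\begin{equation}\label{cov}
Q(f)\,\omega(t)=\omega(t)\,Q(f\circ s).
\end{equation}
\end{lemma}

\begin{proof}
The projection $Q_p$ is the strong limit of an approximate unit of $t^{(p)}(\K(X_p))$. So \eqref{aligned} gives $Q_pQ_q=Q_{pP\cap qP}Q_pQ_q$. This equals $Q_{pP\cap qP}$, since $Q_{pP\cap qP}\le Q_p,Q_q$. In particular the $Q_p$ commute, and taking suprema gives $Q_JQ_K=Q_{J\cap K}$ for all right ideals $J,K$.

Let $\J$ be a finite family of right ideals. For $\mathcal E\subseteq\J$ put $K=\bigcap\mathcal E$ (with $K=P$ if $\mathcal E$ is empty) and $K'=\bigcup(\J\setminus\mathcal E)$. As $\mathcal E$ varies, the projections
\[
\prod_{J\in\mathcal E}Q_J\prod_{J\in\J\setminus\mathcal E}(1-Q_J)=Q_K(1-Q_{K'})
\]
are orthogonal with sum $1$, and such a projection vanishes when $K\setminus K'=\emptyset$. Hence $\|\sum_Jc_JQ_J\|\le\|\sum_Jc_J1_J\|_\infty$ for all scalars $c_J$. This proves the first assertion.

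Let $\xi\in X_p$, let $J$ be a right ideal, and put $K=\ell_p^{-1}(J)$. Then $Q_Jt(\xi)=Q_JQ_pt(\xi)=Q_{pK}t(\xi)$. For $h\in H$, the space $Q_{pK}H=[t(X_p)Q_KH]$ contains $t(\xi)Q_Kh$. It is orthogonal to $t(\xi)(1-Q_K)h$, because $t(X_p)^*t(\xi)\subseteq t(A)$ commutes with $Q_K$. Thus $Q_Jt(\xi)=t(\xi)Q_K$, which gives \eqref{cov} for $\omega=\xi$. Apply this to $\bar f\circ\ell_p^{-1}$ and take adjoints to get \eqref{cov} for $\omega=\xi^*$. The general case follows by induction on the length of $\omega$.
\end{proof}

We write $Q(E)=Q(1_E)$ for a step set $E$. The next lemma assigns to most $z\in P$ a left divisor, taken from a finite set, which $\J$ cannot distinguish from $z$.

\begin{lemma}\label{L:prefix}
Let $\J$ be a finite family of right ideals. For each finite $Y\subseteq P$ there are pairwise disjoint step sets $(E_y)_{y\in Y}$, depending on $Y$ and with union $E^Y$, such that:
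\begin{enumerate}
\item every $z\in E_y$ lies in $yP$ and in the same $\J$-atom as $y$;
\item for every $u\in\I$, $Q(u^{-1}(P\setminus E^Y))\to0$ strongly as $Y$ increases to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_y$ be the intersection of $yP$ with the atom of $y$. Order $Y$ linearly and put $E_y=C_y\setminus\bigcup_{y'<y}C_{y'}$. Then (1) holds and $E^Y=\bigcup_{y\in Y}C_y$.

Write an atom as $K\setminus K'$ with $K,K'$ right ideals, as in the previous proof. If $z\in K\setminus K'$ lies in $yP$ with $y\in Y\cap K$, then $y\notin K'$, so $z\in C_y$. Hence $(K\setminus K')\setminus E^Y\subseteq K\setminus(Y\cap K)P$. Moreover
\[
Q\big(u^{-1}(K\setminus(Y\cap K)P)\big)=Q_{u^{-1}(K)}-Q_{u^{-1}((Y\cap K)P)}\longrightarrow0
\]
strongly, because the right ideals $u^{-1}((Y\cap K)P)$ increase to $u^{-1}(K)$. Summing over the finitely many atoms proves (2).
\end{proof}

\section{Almost invariant measures}

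For $U\subseteq\I$ and $w\in P$ write $Uw=\{u(w):u\in U,\ w\in\dom u\}$.

\begin{lemma}\label{L:mu}
Suppose that $C^*_\lambda(P)$ is nuclear. Let $F\subseteq P$ be finite and $\eps>0$. Then there are a finite set $U\subseteq\I$ and probability measures $(\mu_w)_{w\in P}$ on $P$ such that:
\begin{enumerate}
\item $\mu_w$ is supported in $Uw$;
\item $\|\mu_{pw}-\mu_w\|_1\le\eps$ for all $p\in F$ and $w\in P$;
\item for $u\in U$, the function $w\mapsto\mu_w(u(w))$, extended by zero, is a step function.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\min(1/2,\eps/24)$. Choose unital completely positive maps $\Phi\colon C^*_\lambda(P)\to M_n$ and $\Psi\colon M_n\to C^*_\lambda(P)$ with $\|\Psi\Phi(L_p)-L_p\|\le\kappa^2/2$ for $p\in F$. Write $\Phi=S^*\rho(\cdot)S$, with $\rho$ a unital representation on a Hilbert space $H_1$ and $S\colon\CC^n\to H_1$ an isometry. If $m_{ij}$ are the matrix units, then the matrix $(\Psi(m_{ij}))_{i,j}$ is positive. So $\Psi(m_{ij})=\sum_{k=1}^nc_{ki}^*c_{kj}$ with $c_{kj}\in C^*_\lambda(P)$. Put $H_2=H_1\otimes\CC^n$ and define
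\[
V\colon\ell^2P\to H_2\otimes\ell^2P,\qquad Vh=\sum_{j,k}(S\delta_j\otimes\delta_k)\otimes c_{kj}h .
\]
Then $V^*(\rho(T)\otimes1\otimes1)V=\Psi\Phi(T)$, so $V$ is an isometry. The operator $R_p=\rho(L_p)\otimes1$ is an isometry on $H_2$, and for $p\in F$
\[
\|(R_p\otimes1)V-VL_p\|^2=\|2-L_p^*\Psi\Phi(L_p)-\Psi\Phi(L_p)^*L_p\|\le\kappa^2 .
\]

Approximate the $c_{kj}$ by linear combinations of the $L_u$. This gives a finite $U\subseteq\I$ and vectors $\gamma_u\in H_2$ such that $V_0h=\sum_{u\in U}\gamma_u\otimes L_uh$ satisfies $\|V-V_0\|\le\kappa$. Let
\[
a_w(z)=\Big\|\sum_{u\in U,\ u(w)=z}\gamma_u\Big\|
\]
be the norm of the $z$-th coordinate of $V_0\delta_w$. Then $\|a_w\|_2=\|V_0\delta_w\|\ge1/2$. Since $R_p$ is an isometry, the triangle inequality in each coordinate gives
\[
\|a_{pw}-a_w\|_2\le\|V_0\delta_{pw}-(R_p\otimes1)V_0\delta_w\|\le3\kappa\qquad(p\in F).
\]
The unit vectors $b_w=a_w/\|a_w\|_2$ therefore satisfy $\|b_{pw}-b_w\|_2\le12\kappa$. Put $\mu_w=b_w^2$. Then (1) is clear, and Cauchy--Schwarz gives $\|\mu_{pw}-\mu_w\|_1\le24\kappa\le\eps$. Finally, $\mu_w(u(w))$ depends only on which of the right ideals $\{v=v'\}$, with $v,v'\in U$, contain $w$. This proves (3).
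\end{proof}

\section{Comparison with the Fock representation}

Let $t$ be an aligned representation with $C^*(t)$ acting nondegenerately on $H$. Let $D$ be a unital C*-algebra acting unitally on $H$ and commuting with $C^*(t)$. Put
\[
\widehat H=\bigoplus_{x\in P}\delta_x\otimes Q_xH\subseteq\ell^2P\otimes H .
\]
For $\xi\in X_p$ we have $Q_{px}t(\xi)=t(\xi)Q_x$ by \eqref{cov}. So $\widehat H$ reduces $L_p\otimes t(\xi)$. It also reduces $1\otimes d$ for $d\in D$, and we denote the restriction by $\hat d$.

The map $\eta\otimes h\mapsto\delta_x\otimes t(\eta)h$, for $\eta\in X_x$, is a unitary $\F\otimes_AH\to\widehat H$. It carries $T\mapsto T\otimes1$ to a representation $\hat\pi$ of $\T_\lambda(X)$ with $\hat\pi(\lambda(\xi))=(L_p\otimes t(\xi))|_{\widehat H}$. Thus, for a word $\omega$ of shape $s$,
\begin{equation}\label{hat}
\hat\pi(\omega(\lambda))=(L_s\otimes\omega(t))|_{\widehat H}.
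\end{equation}

\begin{lemma}\label{L:ind}
If $t_e$ and $D$ form a min-continuous pair on $H$, then so do $\hat\pi$ and $d\mapsto\hat d$ on $\widehat H$.
\end{lemma}

\begin{proof}
By hypothesis $A\otimes D$ acts on $H$. The exterior tensor product $\F\otimes D$ is a Hilbert $A\otimes D$-module on which $\mathcal L(\F)\otimes D$ acts by adjointable operators \cite[Chapter 4]{La}. The map $(\eta\otimes d)\otimes h\mapsto\eta\otimes dh$ is a unitary $(\F\otimes D)\otimes_{A\otimes D}H\to\F\otimes_AH\cong\widehat H$. It carries $(T\otimes d)\otimes1$ to $\hat\pi(T)\hat d$.
\end{proof}

The following estimate is the main step.

\begin{proposition}\label{P:dom}
Let $\varphi_1,\dots,\varphi_n$ be polynomials and $d_1,\dots,d_n\in D$. Put
\[
b=\sum_i\varphi_i(t)d_i,\qquad\hat b=\sum_i\hat\pi(\varphi_i(\lambda))\hat d_i .
\]
If all the $\varphi_i$ are neutral, or if $C^*_\lambda(P)$ is nuclear, then $\|b\|\le\|\hat b\|$.
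\end{proposition}

\begin{proof}
\emph{The neutral case.} Let $\J$ consist of the domains of the shapes of the words in the $\varphi_i$, and take $(E_y)_{y\in Y}$ from Lemma~\ref{L:prefix}. Define
\[
W_Yh=\sum_{y\in Y}\delta_y\otimes Q(E_y)h .
\]
Since $E_y\subseteq yP$, this is a contraction into $\widehat H$. Moreover $W_Yd=\hat dW_Y$, and $W_Y^*W_Y=Q(E^Y)\to1$ strongly. Let $\omega$ have shape $\id_J$ with $J\in\J$. The set $E_y\cap J$ equals $E_y$ if $y\in J$ and is empty otherwise. So \eqref{cov} and \eqref{hat} give
\[
W_Y\omega(t)h=\sum_{y\in Y\cap J}\delta_y\otimes\omega(t)Q(E_y)h=\hat\pi(\omega(\lambda))W_Yh .
\]
Hence $W_Yb=\hat bW_Y$, and $\|bh\|=\lim_Y\|W_Ybh\|\le\|\hat b\|\|h\|$.

\smallskip
\emph{The nuclear case.} Let $F$ be a finite set containing $e$ and every $p$ such that a symbol from $X_p$ occurs in some $\varphi_i$. Fix $\eps>0$ and take $U$ and $(\mu_w)$ from Lemma~\ref{L:mu}. Let $\J$ be the family of right ideals
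\[
\{v^{-1}=\ell_pu^{-1}\}\qquad(u,v\in U,\ p\in F).
\]
It contains $\ran u$ for each $u\in U$. For a finite $Y\subseteq P$ take $(E_y)_{y\in Y}$ from Lemma~\ref{L:prefix}, and write $z^\flat=y$ when $z\in E_y$.

\smallskip
\emph{Step 1: choosing left divisors.} For $w\in P$ define
\[
\tau_w\colon Uw\cap E^Y\to P,\qquad\tau_w(z)=u^{-1}(z^\flat)\quad\text{if }z=u(w),\ u\in U .
\]
Here $z^\flat\in\ran u$, because $z\in\ran u\in\J$. Suppose that $z=u(w)=v(pw)\in E^Y$ with $u,v\in U$ and $p\in F$. Then $z$ belongs to $\{v^{-1}=\ell_pu^{-1}\}$, hence so does $z^\flat$. That is, $v^{-1}(z^\flat)=p\,u^{-1}(z^\flat)$. For $p=e$ this shows that $\tau_w$ is well defined. In general it shows that
\begin{equation}\label{tau}
\tau_{pw}(z)=p\,\tau_w(z)\qquad\text{for $p\in F$, whenever both sides are defined.}
\end{equation}
Also $\tau_w(z)$ is a left divisor of $w$: if $z=z^\flat r$, then $w=u^{-1}(z^\flat r)=\tau_w(z)r$.

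\smallskip
\emph{Step 2: measures on left divisors.} Let $\nu_w$ be the push-forward of $\mu_w|_{E^Y}$ under $\tau_w$, and put $f_x(w)=\nu_w(x)$. By Step~1, $f_x$ is supported in $xP$. It vanishes identically unless $x$ lies in the finite set $\bigcup_{u\in U}u^{-1}(Y)$. It is a step function, because $f_x(w)$ is determined by the numbers $\mu_w(u(w))$ and by which of the step sets $\{u=v\}$ and $u^{-1}(E_y)$ contain $w$, for $u,v\in U$ and $y\in Y$. Since $1-\sum_xf_x(w)=\mu_w(P\setminus E^Y)$,
\begin{equation}\label{mass}
0\le1-\sum_xf_x\le\sum_{u\in U}1_{u^{-1}(P\setminus E^Y)} .
\end{equation}
Let $p\nu_w$ denote the push-forward of $\nu_w$ under $\ell_p$. By \eqref{tau}, the maps $\tau_{pw}$ and $\ell_p\tau_w$ have a common extension. Pushing forward along it is a contraction on $\ell^1$, so
\begin{equation}\label{reiter}
\|\nu_{pw}-p\nu_w\|_1\le\|\mu_{pw}-\mu_w\|_1\le\eps\qquad(p\in F,\ w\in P).
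\end{equation}

\smallskip
\emph{Step 3: approximate intertwiners.} Define
\[
W_Y\colon H\to\widehat H,\qquad W_Yh=\sum_x\delta_x\otimes Q(f_x^{1/2})h .
\]
Then $W_Yd=\hat dW_Y$. By \eqref{mass} and Lemma~\ref{L:prefix}(2), $W_Y$ is a contraction and $W_Y^*W_Y=Q(\sum_xf_x)\to1$ strongly as $Y$ increases.

Fix $p\in F$ and $\xi\in X_p$, and put $k_x(w)=\nu_{pw}(x)^{1/2}-(p\nu_w)(x)^{1/2}$. These are step functions, and only finitely many are nonzero. By \eqref{reiter} and the inequality $|\sqrt\alpha-\sqrt\beta|^2\le|\alpha-\beta|$, we have $\sum_xk_x^2\le\eps$. From \eqref{cov} we obtain
\begin{align*}
\big(W_Yt(\xi)-(L_p\otimes t(\xi))W_Y\big)h&=\sum_x\delta_x\otimes t(\xi)Q(k_x)h,\\
\big((L_p\otimes t(\xi))^*W_Y-W_Yt(\xi)^*\big)h&=\sum_x\delta_x\otimes Q(k_{px})t(\xi)^*h .
\end{align*}
Both vectors have norm at most $\eps^{1/2}\|\xi\|\|h\|$. Telescoping along each word gives $\|W_Yb-\hat bW_Y\|\le c\,\eps^{1/2}$, where $c$ depends only on the $\varphi_i$ and $d_i$. Therefore
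\[
\|bh\|=\lim_Y\|W_Ybh\|\le(\|\hat b\|+c\,\eps^{1/2})\|h\| .
\]
Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\begin{theorem}\label{T:main}
Let $t$ be an aligned representation of $X$ in a C*-algebra $M$.
\begin{enumerate}
\item There is a $*$-homomorphism $\pi_0\colon\T_\lambda(X)_0\to M$ with $\pi_0(\varphi(\lambda))=\varphi(t)$ for all neutral $\varphi$. If $t_e\colon A\to M$ is nuclear, then so is $\pi_0$.
\item If $C^*_\lambda(P)$ is nuclear, there is a $*$-homomorphism $\pi\colon\T_\lambda(X)\to M$ with $\pi\circ\lambda=t$. If $t_e\colon A\to M$ is nuclear, then so is $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (2). The proof of (1) is the same, using only neutral polynomials. Let $\sigma$ be a nondegenerate representation of $M$, and put $D=\sigma(M)'$. The essential subspace $H$ of $\sigma(C^*(t))$ reduces $D$, and $\sigma(C^*(t))$ vanishes on $H^\perp$. We apply Proposition~\ref{P:dom} to $\sigma\circ t$ on $H$.

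Taking $\sigma$ faithful, $n=1$ and $d_1=1$ gives $\|\varphi(t)\|\le\|\varphi(\lambda)\|$. So $\pi$ exists. If $t_e$ is nuclear, then $\sigma t_e$ and $D$ form a min-continuous pair by (F1). Proposition~\ref{P:dom} and Lemma~\ref{L:ind} then give
\[
\Big\|\sum_i\sigma\pi(\varphi_i(\lambda))d_i\Big\|\le\Big\|\sum_i\hat\pi(\varphi_i(\lambda))\hat d_i\Big\|\le\Big\|\sum_i\varphi_i(\lambda)\otimes d_i\Big\|_{\min}.
\]
By density, $\sigma\pi$ and $D$ form a min-continuous pair. This holds for every $\sigma$, so $\pi$ is nuclear by (F1).
\end{proof}

\section{The nuclearity criterion}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{T:main}(2) gives a surjection $\pi\colon\T_\lambda(X)\to B$. If (ii) holds, then $\pi$ is nuclear, so $B$ is nuclear by Lemma~\ref{L:onto}. The implication (i)$\Rightarrow$(ii) is trivial.

Now suppose that $e$ is the only unit. If $pq=e$, then $pqp=p$, so $qp=e$ and hence $p=q=e$. Thus $P\setminus\{e\}$ is a right ideal. Work in the universal representation of $B$, and put $z=1-Q_{P\setminus\{e\}}$. The closed right ideal $[\,t(X_p)B:p\ne e\,]$ has weak* closure $(1-z)B^{**}$, so it equals $\{b\in B:zb=0\}$. Hence $I$ is the kernel of the $*$-homomorphism $a\mapsto t(a)z$, and $t(A)z\cong A/I$.

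(ii)$\Rightarrow$(iii). The space $Z=[\,t(X_x)z:x\in P\,]$ is invariant under left multiplication by $t(X_p)$. It is also invariant under $t(X_p)^*$. Indeed, if $x=pr$ then $t(X_p)^*t(X_x)\subseteq[t(X_r)]$. If $x\notin pP$, then $e\notin\ell_x^{-1}(pP)$, and so
\[
Q_pt(\eta)z=t(\eta)Q_{\ell_x^{-1}(pP)}z=0\qquad(\eta\in X_x).
\]
It follows that $Bz=[Bt(A)]z\subseteq Z$ and $zBz\subseteq zZ\subseteq t(A)z$. So $b\mapsto zbz$ is a completely positive contraction $B\to A/I$ whose composition with $t_e$ is the quotient map. By (ii) the quotient map is nuclear, and $A/I$ is nuclear by Lemma~\ref{L:onto}. The restriction $t_e|_I$ is clearly nuclear.

(iii)$\Rightarrow$(ii). Let $\sigma$ be a nondegenerate representation of $B$ on $H$, and put $D=\sigma(B)'$. The space $H_1=[\sigma t(I)H]$ reduces $\sigma t(A)$ and $D$. On $H_1$ the product map gives a nondegenerate representation of $I\otimes D$, by (F1). Its canonical extension to $A\otimes D$ agrees with the product map on $A\odot D$. On $H_1^\perp$ the product map factors through $(A/I)\otimes_{\max}D=(A/I)\otimes D$. So $\sigma t_e$ and $D$ form a min-continuous pair, and $t_e$ is nuclear by (F1).
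\end{proof}

\begin{remark}\label{R:source}
In \cite{Kak} the left actions may be degenerate. There $e$ is the only unit, so one can adjoin a unit to $A=X_e$ and to $B$, leaving the other fibres unchanged. This preserves Nica covariance and conditions (i)--(iii), so Theorem~\ref{A} applies. The ideal $B_{(\underline0,\infty]}$ of the fixed-point algebra used in \cite{Kak} has support projection $1-z$, so $I=A\cap B_{(\underline0,\infty]}$. Composing with the gauge expectation and compressing by an approximate unit shows that $I\to B$ is nuclear if and only if $I\to B_{(\underline0,\infty]}$ is. Thus (i)--(iii) specialise to the three conditions of \cite[Theorem A]{Kak}.
\end{remark}

Suppose now that $P$ lies in a group $G$. Every word then has a degree $g\in G$, and its shape is a restriction of left multiplication by $g$. For $B=C^*(t)$ let $B_g$ be the closed span of the values of the words of degree $g$. Words of degree $e$ are neutral. A neutral word of any other degree has empty shape, so it vanishes in an aligned representation by \eqref{cov} with $f=1$. Hence $B_e$ is the core when $t$ is aligned.

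We call $B$ \emph{topologically graded} if there is a conditional expectation $B\to B_e$ that kills $B_g$ for $g\ne e$. This holds when $t$ is gauge-equivariant. The next result addresses the question posed in the introduction of \cite{Kak} without any amenability hypothesis. It uses the theorem that the reduced C*-algebra of a Fell bundle over a discrete group is nuclear if and only if the unit fibre is nuclear and the bundle has Exel's approximation property (\cite{ABF,BEW}; see the introduction of \cite{BFS} for this formulation).

\begin{theorem}\label{T:graded}
Let $P$ be any submonoid of a group $G$, let $t$ be aligned, and suppose that $B=C^*(t)$ is topologically graded. Then $B_e$ is nuclear if and only if $t_e\colon A\to B$ is nuclear. Moreover, $B$ is nuclear if and only if $t_e$ is nuclear and the Fell bundle $(B_g)_{g\in G}$ has the approximation property.
\end{theorem}

\begin{proof}
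If $B_e$ is nuclear, then so is $t_e$, which factors through it. If $t_e$ is nuclear, compose the map $\pi_0$ of Theorem~\ref{T:main}(1) with the expectation. The result is a nuclear $*$-homomorphism onto $B_e$, so $B_e$ is nuclear by Lemma~\ref{L:onto}. The reduced C*-algebra of the bundle is a quotient of $B$, and it equals $B$ when the approximation property holds \cite[Chapters 19--20]{Ex}. So the second statement follows from the theorem just quoted.
\end{proof}

\section{Counterexamples}

\begin{lemma}\label{L:constr}
Let $(A_g)_{g\in P}$ be C*-algebras with $A_e=\CC$. For $h\in gP$ let $\alpha_{h,g}\colon A_g\to M(A_h)$ be nondegenerate $*$-homomorphisms with $\alpha_{g,g}=\id$ and $\alpha_{k,h}\alpha_{h,g}=\alpha_{k,g}$. For $a\in A_g$ define $\hat a\in\prod_hM(A_h)$ by
\[
\hat a(h)=\alpha_{h,g}(a)\quad(h\in gP),\qquad\hat a(h)=0\quad(h\notin gP),
\]
and let $C$ be the C*-algebra generated by all the $\hat a$. Then there is a product system $X$ with coefficient algebra $A=\bigoplus_gA_g$ such that $C$ is isomorphic to a corner of $\T_\lambda(X)$. It is proper if all $A_g$ are unital. Its left actions are injective if all $\alpha_{h,g}$ are.
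\end{lemma}

\begin{proof}
Regard each ideal $A_h$ of $A$ as a Hilbert $A$-module, and let $X_r=\bigoplus_{g\in P}A_{gr}$ be the Hilbert module direct sum. Write $(g,r,a)$ for $a\in A_{gr}$ placed in the $g$-th summand of $X_r$. Thus $X_e=A$ and $\langle(g,r,a),(g',r,a')\rangle=\delta_{g,g'}a^*a'\in A_{gr}$. Define
\[
(g,r,a)(g',s,b)=\delta_{gr,g'}\,\big(g,\,rs,\,\alpha_{grs,gr}(a)b\big).
\]
For $s=e$ this is the right action. For $r=e$ it defines a nondegenerate left action, in which $a\in A_g$ acts on the $g$-th summand of $X_s$ as $\alpha_{gs,g}(a)$ and on the other summands as zero. This gives the assertions about properness and injectivity. The identity $\langle\xi\eta,\xi'\eta'\rangle=\langle\eta,\langle\xi,\xi'\rangle\eta'\rangle$ follows directly from the formulas. The multiplication maps are onto by nondegeneracy, and they are associative by the composition rule for $\alpha$.

The Fock module is the direct sum of the submodules $\F A_h$. By left cancellation, $(g,s,b)\mapsto\delta_g\otimes b$, where $gs=h$, identifies $\F A_h$ with $\ell^2(\{g:h\in gP\})\otimes A_h$. On this submodule $\lambda(g,r,a)$ acts as $m_{g,gr}\otimes\hat a(h)$, where the $m_{g,g'}$ are the matrix units. So $\T_\lambda(X)$ is isomorphic to the C*-subalgebra of $\K(\ell^2P)\otimes C$ generated by the elements $m_{g,gr}\otimes\hat a$ with $a\in A_{gr}$. This subalgebra contains
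\[
(m_{e,r}\otimes\hat a)(m_{e,r}\otimes\hat b)^*=m_{e,e}\otimes\widehat{ab^*}\qquad(a,b\in A_r).
\]
Hence it contains the projection $m_{e,e}\otimes1$, and the corresponding corner is $m_{e,e}\otimes C$.
\end{proof}

\begin{proposition}\label{P:ex}
Let $P$ be a left cancellative monoid.
\begin{enumerate}
\item If $P$ is not finitely aligned, there is a proper $X$ with injective left actions and nuclear $A$ such that $\T_\lambda(X)$ is not nuclear.
\item If $P$ is countable and not finitely aligned, there is a proper $X$ with $A$ of type \textup{I} such that $\T_\lambda(X)$ is not exact.
\item If $P$ is not tree-like, there is an $X$ with $A$ of type \textup{I} such that $\T_\lambda(X)$ is not exact.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $p,q$ such that $J=pP\cap qP$ is nonempty and contains neither $p$ nor $q$. In cases (1) and (2), choose them so that $J$ is not finitely generated. Note that $e\notin pP\cup qP$. Let $Z_1,Z_2\cong C(\mathbb T)$ be the subalgebras of $C^*(\FF_2)$ generated by the two free generators. For $g\notin J$ put
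\[
A_g=Z_1\ \ (g\in pP),\qquad A_g=Z_2\ \ (g\in qP),\qquad A_g=\CC1\ \ \text{otherwise},
\]
with the inclusions as connecting maps. In each case we shall choose algebras $A_h$ and connecting maps over $J$, together with unital $*$-homomorphisms $\rho_h\colon C^*(\FF_2)\to M(A_h)$ such that $\alpha_{k,h}\rho_h=\rho_k$. For $g\notin J$ and $h\in gP\cap J$ we then put $\alpha_{h,g}=\rho_h|_{A_g}$. Since $J$ is a right ideal, this defines a system as in Lemma~\ref{L:constr}. By (F3) it suffices to show that $C$ is not nuclear in case (1), and not exact in the other cases. Note that
\begin{equation}\label{pq}
\hat a(h)=\rho_h(a)\qquad\text{for $h\in J$ and $a\in A_p=Z_1$ or $a\in A_q=Z_2$.}
\end{equation}

(1) Let $A_h=N:=C(\partial\FF_2)\rtimes_r\FF_2$ for all $h\in J$, with identity connecting maps. Let $\rho_h$ be the canonical map onto $C^*_r(\FF_2)\subseteq N$. It is injective on $Z_1$ and on $Z_2$, so all connecting maps are injective.

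Since $J$ is not finitely generated, the sets $J\setminus gP$ for $g\in J$ have the finite intersection property. Let $\mathcal U$ be an ultrafilter on $J$ containing them all. Each element of the $*$-algebra generated by the $\hat a$ takes finitely many values on $J$. So the norm limit along $\mathcal U$ exists on this $*$-algebra and extends to a $*$-homomorphism $C\to N$. It kills $\hat a$ when $a\in A_g$ with $g\in J$, and it sends all other generators into $C^*_r(\FF_2)$. By \eqref{pq} its range is exactly $C^*_r(\FF_2)$. Hence $C$ is not nuclear.

(2) Enumerate $J=\{h_1,h_2,\dots\}$, and put $n(h)=\min\{n:h\in h_nP\}$ for $h\in J$. Then $n(hr)\le n(h)$. The function $n$ is unbounded, because $J$ is not finitely generated. By (F4) there are proper ideals $N_1\supseteq N_2\supseteq\cdots$ of finite codimension in $C^*(\FF_2)$ with zero intersection. Let $A_h=C^*(\FF_2)/N_{n(h)}$, and let the $\rho_h$ and $\alpha_{k,h}$ be the quotient maps. The family $(\rho_h)_{h\in J}$ is faithful. By \eqref{pq}, the image of $C$ in $\prod_{h\in J}A_h$ contains a copy of $C^*(\FF_2)$. Hence $C$ is not exact.

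(3) Let $\rho$ be a faithful unital representation of $C^*(\FF_2)$ on $\ell^2$. For $h\in J$ let $A_h=\K(\ell^2)$ and $\rho_h=\rho$, with identity connecting maps. By \eqref{pq}, the image of $C$ under evaluation at any $h\in J$ contains $\rho(C^*(\FF_2))$. Hence $C$ is not exact.
\end{proof}

The next lemma transfers failure of nuclearity from the Fock algebra to every quotient that is faithful on the coefficients.

\begin{lemma}\label{L:double}
Suppose that $e$ is the only unit of $P$, and let $X$ be proper with $A$ nuclear. There is a proper product system $X'$ with coefficient algebra $A\oplus A$ with the following property: if some quotient of $\T_\lambda(X')$ that is faithful on $A\oplus A$ is nuclear, then $\T_\lambda(X)$ is nuclear.
\end{lemma}

\begin{proof}
Let $X'_p=X_p\oplus X_p$, with the coordinatewise Hilbert $A\oplus A$-module structure. For $(\eta_1,\eta_2)\in X'_q$ put
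\[
(\xi_1,\xi_2)(\eta_1,\eta_2)=
\begin{cases}(\xi_1\eta_1,\xi_1\eta_2),&q\ne e,\\(\xi_1\eta_1,\xi_2\eta_2),&q=e.\end{cases}
\]
Thus $A\oplus A$ acts on the left of $X'_q$ through its first coordinate when $q\neq e$. These maps are unitary, and they are associative because $qr=e$ forces $q=r=e$. So $X'$ is a proper product system.

Write $\T=\T_\lambda(X)$ and $\K=\K(\F)$, and let $z$ be the projection of $\F$ onto $X_e$. The Fock representation $\lambda'$ of $X'$ acts on $\F\oplus\F$ by
\[
\lambda'(\xi,\xi)=\lambda(\xi)\oplus\lambda(\xi),\qquad\lambda'(0,\xi)=0\oplus\lambda(\xi)z .
\]
Since $\lambda(\xi)z\lambda(\eta)^*=\theta_{\xi,\eta}$, we get $\T_\lambda(X')=\{T\oplus(T+k):T\in\T,\ k\in\K\}$. The ideal $0\oplus\K$ has $\lambda'(0\oplus A)$ as a full corner. So an ideal of $\T_\lambda(X')$ that meets $\lambda'(A\oplus A)$ trivially also meets $0\oplus\K$ trivially, and therefore acts as zero on the second copy of $\F$. Thus every quotient that is faithful on $A\oplus A$ maps onto $\T+\K$. If one such quotient is nuclear, then so is $\T/(\T\cap\K)\cong(\T+\K)/\K$.

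It remains to show that $\T\cap\K$ is nuclear. The algebra $\K$ is Morita equivalent to $A$. So it is nuclear, and its universal representation has the form $\F\otimes_AH$. There the von Neumann algebra generated by $\T$ contains the projection onto $[\,\lambda(X_p)\F\otimes_AH:p\ne e\,]$, which is $(1-z)\otimes1$. Hence it contains $\K$, and $\T\subseteq M(\K)$ is weak* dense in $\K^{**}$. The weak* closure of the ideal $\T\cap\K$ of $\T$ is therefore an ideal of $\K^{**}$. By Hahn--Banach, this closure meets $\K$ in $\T\cap\K$. So $\T\cap\K$ is an ideal of $\K$, and it is nuclear.
\end{proof}

\section{Proofs of Theorems~\ref{B} and~\ref{C}}

\begin{proof}[Proof of Theorem~\ref{B}]
Lemma~\ref{L:fa} and Theorem~\ref{A} give (a)$\Rightarrow$(b). Proper systems are compactly aligned, and every $*$-homomorphism with nuclear domain is nuclear. So (b) implies (c) and (d). Lemma~\ref{L:double} gives (d)$\Rightarrow$(c) when $e$ is the only unit. If (c) holds, then $C^*_\lambda(P)$ is nuclear, being the Fock algebra of the trivial system, and $P$ is finitely aligned by Proposition~\ref{P:ex}(1).

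If $P$ is tree-like, then it is finitely aligned and every product system over it is compactly aligned. Indeed, one takes $w=p$ or $w=q$, so that one of the factors $\iota_p^w(k)$, $\iota_q^w(l)$ is compact. So if also $C^*_\lambda(P)$ is nuclear, the conclusion of (b) holds for all $X$. The converse follows from the trivial system and Proposition~\ref{P:ex}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The implication (b)$\Rightarrow$(c) is clear. The trivial system and Proposition~\ref{P:ex}(2) give (c)$\Rightarrow$(a).

Assume (a), let $X$ be compactly aligned, and write $\T=\T_\lambda(X)$. If $\T$ is exact, then so is its subalgebra $A$. Suppose that $A$ is exact, and represent $\T$ faithfully on a Hilbert space $H$. Then $A\to\BB(H)$ is nuclear, and $\lambda$ is aligned by Lemma~\ref{L:fa}. By Theorem~\ref{T:main}(1) with $M=\BB(H)$, the inclusion of the core $\T_e$ in $\BB(H)$ is nuclear. So $\T_e$ is exact.

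Let $S\subseteq C^*_\lambda(P)\otimes\T$ be the C*-algebra generated by the elements $L_p\otimes\lambda(\xi)$ with $\xi\in X_p$. The submodule $\bigoplus_x\delta_x\otimes X_x$ of $\ell^2P\otimes\F$ is invariant under these elements and their adjoints, and restriction to it maps $S$ onto $\T$. By (F3) it suffices to prove that $S$ is exact.

Let $N$ be an ideal of a C*-algebra $D$, and let $b\in S\otimes D$ have image zero in $S\otimes(D/N)$. We must show that $b\in S\otimes N$. For $x,y\in P$ let $b_{x,y}\in\T\otimes D$ be the $(x,y)$ matrix entry of $b$ in the first tensor factor. The $(x,y)$ entry of any element of $S$ lies in $\T_{xy^{-1}}$, and $\T_g^*\T_g\subseteq\T_e$ for all $g$. Hence $b_{x,y}^*b_{x,y}$ lies in $\T_e\otimes D$, and it has image zero in $\T_e\otimes(D/N)$. As $\T_e$ is exact, $b_{x,y}^*b_{x,y}\in\T_e\otimes N$. Therefore $b_{x,y}$ belongs to the ideal $\T\otimes N$ of $\T\otimes D$.

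Consequently the image of $b$ in $C^*_\lambda(P)\otimes\big((\T\otimes D)/(\T\otimes N)\big)$ has all matrix entries zero, so it is zero. Since $C^*_\lambda(P)$ is exact, $b\in C^*_\lambda(P)\otimes\T\otimes N$. If $(n_i)$ is an approximate unit of $N$, then $b=\lim_ib(1\otimes1\otimes n_i)\in S\otimes N$, as required.
\end{proof}

\end{document}
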